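\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Sl}{\mathbb{S}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title{Critical level W-algebras in the cylinder coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the critical level $W$-algebra of a complex simple Lie algebra and an
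arbitrary nilpotent element. We give short proofs of Arakawa's theorems that
(1) it is free over its center, which is the Feigin--Frenkel center,
(2) its central quotients are simple, and
(3) these quotients quantize the jet scheme of the nilpotent Slodowy slice.
For (2), an exponential change of coordinate replaces the nilpotent slice by a
smooth symplectic variety, and Nakayama's lemma over a ring of modular forms
carries the conclusion back.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\g$ and a nilpotent element $f\in\g$.
By a theorem of Ginzburg recorded in \cite{Pre07}, the finite $W$-algebra of
$(\g,f)$ has the same center as $U(\g)$. This note concerns the affine
counterpart of that theorem.

Write $\W=\W^{-h^\vee}(\g,f)$ for the affine $W$-algebra
\cite{FF90,KRW03,KW04} at the critical level, $T$ for its translation operator,
and $\z$ for the Feigin--Frenkel center, that is, the center of the affine vertex
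algebra $V^{-h^\vee}(\g)$. Elements of $\z$ are central cocycles in the BRST
complex that defines $\W$. This gives a homomorphism from $\z$ to the center
$Z(\W)$, and $zw:=z_{(-1)}w$ makes $\W$ a module over the commutative ring $\z$.

\begin{Th}\label{Th:center}
The homomorphism $\z\to Z(\W)$ is an isomorphism, and $\W$ is a free
$\z$-module.
\end{Th}

For principal $f$ this is due to Feigin and Frenkel \cite{FF92}, and freeness for
$f=0$ to Frenkel and Gaitsgory \cite{FG04}. The general statement is
\cite[Theorem 1.1]{Ara12a}. Arakawa and Moreau \cite{AM21} pointed out that the
original determination of the center was incomplete, and gave a full proof.

Let $G$ be the adjoint group, $\Nil\subset\g$ the nilpotent cone, and
$\Sl=f+\g^e$ the Slodowy slice of an $\mathfrak{sl}_2$-triple $(e,h,f)$. Put
$\Sn=\Sl\cap\Nil$. The ${}^L\g$-opers on the disc are the ring homomorphisms
$\chi\colon\z\to\C$ \cite{FF92,Fre05}. For such a $\chi$ put
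\[
 \m_\chi=\ker\chi,\qquad \W_\chi=\W/\m_\chi\W .
\]
We give $\W_\chi$ the filtration induced by the standard increasing filtration
\eqref{eq:K} of $\W$, and write $X_m$, $X_\infty$ for the jet schemes of $X$.

\begin{Th}\label{Th:simple}
For every oper $\chi$ on the disc, $\W_\chi$ is a simple $\W$-module. In
particular it is a simple vertex algebra whenever it is a quotient vertex algebra
of $\W$. Moreover $\gr\W_\chi\cong\C[\Sn_\infty]$ as vertex Poisson algebras,
for the level zero structure on $\C[\Sn_\infty]$.
\end{Th}

This is \cite[Theorem 1.2]{Ara12a}; Remark \ref{Rem:conventions} explains the
wording for non-graded $\W_\chi$. Simplicity for $f=0$ was proved in \cite{FG04}.

The proof of Theorem \ref{Th:center} in \cite{AM21} develops a theory of chiral
symplectic cores and shows that all fibers of
$\Sl_\infty\to(\g/\!/G)_\infty$ are reduced and irreducible. We first obtain
freeness from a dimension count. The center can then be read off from the fibers
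over regular semisimple classes, which are towers of affine bundles over smooth
symplectic varieties. The one computation needed on these fibers
(Proposition \ref{Pro:fiber}) is the smooth case of a rank computation in
\cite{AM21}. For $f=0$, the use of the regular locus goes back to \cite{BD}.

The only earlier proof of simplicity for general $f$ that we know is the one in
\cite{Ara12a}. (We have not compared our argument with the recent preprint
\cite{ADS26} on localization, which may be related.) That proof starts from the
case $f=0$. It uses vanishing theorems for the BRST cohomology of integrable,
Wakimoto and dual Verma modules, the symplectic resolution of $\Sn$, and a
cocyclicity statement whose proof is outlined by reference to three earlier
papers. None of these is needed here.

Instead we use the same smooth fibers a second time. Let $\chi_0$ be the
augmentation of $\z$. In the cylinder coordinate $u=\log(1+t)$ the oper $\chi_0$
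becomes the constant oper given by the Weyl vector $\rho$, which is regular
semisimple. Proposition \ref{Pro:fiber} then shows that the quotient of
$\W_{\chi_0}$ by a nonzero ideal has zero $C_2$-algebra in that coordinate.
Trace functions show that this is impossible for a nonzero graded quotient
(Proposition \ref{Pro:trace}).

The change of coordinate and the trace identities are due to Zhu \cite{Zhu96};
see also \cite{Hua97,DLM00}. The appearance of $\rho$ is well known in the theory
of opers. The use of the Etingof--Schedler theorem to get finite generation for
trace functions is due to Arakawa and Kawasetsu \cite{AK18}. What we add is the
deduction of simplicity from these ingredients.

\section{Jet schemes of Slodowy slices}

For a vertex algebra $V$ let $F^pV$ be Li's decreasing filtration \cite{Li05}.
Thus $F^1V=V_{(-2)}V$, the quotient $R_V=V/F^1V$ is a Poisson algebra, and
$\gr V=\bigoplus_pF^pV/F^{p+1}V$ is a vertex Poisson algebra. Identify $\g$ with
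$\g^*$, let $l$ be the rank of $\g$, and let $\psi\colon\Sl\to\cc:=\g/\!/G$ be the
restriction of the quotient map. We use four standard results.

\begin{itemize}
\item[(A)] \cite{KW04,DK06,Ara15} The algebra $\W$ is graded by conformal weights
$\Delta\in\frac12\Z_{\ge0}$, and $R_\W=\C[\Sl]=\C[x_1,\dots,x_d]$ as Poisson
algebras, with $x_r$ homogeneous of weight $\ge1$. This identification comes from
Hamiltonian reduction, so the class of $z\in\z$ in $R_\W$ is the restriction to
$\Sl$ of its class $\bar z\in R_{V^{-h^\vee}(\g)}=\C[\g]$. Further,
$\gr\W=\C[\Sl_\infty]$ with the level zero structure \cite{Ara12b}. This means
that for $a,b\in\C[\Sl]$ and $n\ge0$ the derivation $a_{(n)}$ is given by
\begin{equation}\label{eq:level0}
 a_{(n)}T^jb=\tfrac{j!}{(j-n)!}\,T^{j-n}\{a,b\}\quad(j\ge n),\qquad
 a_{(n)}T^jb=0\quad(j<n).
\end{equation}

\item[(B)] \cite{FF92,Fre05} The ring $\z$ is a polynomial ring in elements
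$T^jP_i$ ($1\le i\le l$, $j\ge0$), where the $P_i$ are homogeneous and the
$p_i:=\bar P_i$ freely generate $\C[\cc]=\C[\g]^G$.

\item[(C)] \cite{Slo80,GG02,Pre02} The action map $G\times\Sl\to\g$ is smooth.
The symplectic leaves of $\Sl$ are the connected components of its intersections
with $G$-orbits. All fibers of $\psi$ are reduced and irreducible.

\item[(D)] \cite{EF01} For every $m\ge0$ one has $\dim\Nil_m=(m+1)(\dim\g-l)$.
\end{itemize}

By (A), $\W_0=\C\vac$ and each weight space $\W_\Delta$ has finite dimension.
Since $F^p\W$ lies in weights $\ge p$, every nonzero $w\in\W$ has a nonzero symbol
$\sigma(w)\in\gr\W$. The standard increasing filtration of $\W$ is
\begin{equation}\label{eq:K}
 K_p\W=\bigoplus_\Delta\,\W_\Delta\cap F^{\lceil\Delta-p\rceil}\W
 \qquad(p\in\tfrac12\Z),
\end{equation}
where $F^j\W=\W$ for $j\le0$. On each weight space it is a reindexing of $F$, and
it has the same associated graded vertex Poisson algebra \cite{Ara12b}.

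The ideal of $\Sn_\infty$ in $\C[\Sl_\infty]$ is generated by the $T^jp_i$. Choose
a basis $\{\bar\eta_\alpha\}$ of a complement $\bar H$ to this ideal, homogeneous
both for the weight and for the grading of $\gr\W$, with $\bar\eta_0=1$. Choose
weight vectors $\eta_\alpha\in\W$ with $\sigma(\eta_\alpha)=\bar\eta_\alpha$ and
$\eta_0=\vac$, and let $H$ be their span.

\begin{Pro}\label{Pro:free}
The multiplication maps $\C[\cc_\infty]\otimes\bar H\to\C[\Sl_\infty]$ and
$\z\otimes H\to\W$ are bijective. In particular, for every $\chi$,
\begin{equation}\label{eq:split}
 \W=\m_\chi\W\oplus H .
\end{equation}
\end{Pro}

\begin{proof}
By (C), $G\times\Sn\to\Nil$ is smooth of relative dimension $d=\dim\Sl$. So
$G_m\times\Sn_m\to\Nil_m$ is smooth of relative dimension $(m+1)d$, and (D) gives
$\dim\Sn_m\le(m+1)(d-l)$. Hence the $(m+1)l$ equations $T^jp_i$ ($j\le m$) of
$\Sn_m$ form a homogeneous regular sequence in the positively graded polynomial
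ring $\C[\Sl_m]$. They are therefore algebraically independent, and $\C[\Sl_m]$ is
the tensor product of the ring they generate with any graded complement to the
ideal they generate. As $\C[\Sl_m]$ and $\C[\Sl_\infty]$ agree in weights $\le m$,
the first map is bijective.

It follows that the vectors
\begin{equation}\label{eq:basis}
 \prod_{i,j}(T^jP_i)^{n_{ij}}\,\eta_\alpha
\end{equation}
have symbols $\prod(T^jp_i)^{n_{ij}}\bar\eta_\alpha$, which form a basis of
$\gr\W$. The filtration is finite on each weight space, so the vectors
\eqref{eq:basis} form a basis of $\W$. Now use (B).
\end{proof}

Note that the symbol of a nonzero linear combination of the vectors
\eqref{eq:basis} is a linear combination of the symbols of those that occur in it.

Call a $\C$-point $\gamma$ of $\cc_\infty$ \emph{regular} if $\gamma(0)\in\cc$ is
the class of a regular semisimple element. Let $Q_\gamma$ be the quotient of
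$\C[\Sl_\infty]$ by the ideal generated by all $T^jp_i-(T^jp_i)(\gamma)$. By
Proposition \ref{Pro:free} it has basis $\{\bar\eta_\alpha\}$. The $p_i$ are
Poisson central, so the derivations \eqref{eq:level0} kill the $T^jp_i$ and act on
$Q_\gamma$.

\begin{Pro}\label{Pro:fiber}
Let $\gamma$ be regular, and consider the derivations $a_{(n)}$ of $Q_\gamma$ for
$a\in\C[\Sl]$ and $n\ge0$.
\begin{enumerate}
\item An element killed by all of them is a constant.
\item An ideal stable under all of them is $0$ or $Q_\gamma$.
\end{enumerate}
\end{Pro}

\begin{proof}
Let $X^m\subset\Sl_m$ be the subscheme defined by $T^jp_i=(T^jp_i)(\gamma)$ for
$j\le m$. The fiber of $\g\to\cc$ over $\gamma(0)$ is one orbit, along which this
map is smooth. So by (C), $d\psi$ is surjective along $X^0$, and $X^0$ is a smooth
connected symplectic variety. For $m\ge1$,
\[
 T^mp_i=\sum_r\frac{\partial p_i}{\partial x_r}\,T^mx_r
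 +(\text{a function on }\Sl_{m-1}).
\]
Thus $X^m\to X^{m-1}$ is a bundle of affine spaces. In the coordinates $T^mx_r$,
a fiber lying over $s\in X^0$ is a translate of $\ker d_s\psi$, the tangent space
of $X^0$ at $s$. Hence each $X^m$ is smooth and connected, and
$Q_\gamma=\bigcup_m\C[X^m]$.

By \eqref{eq:level0} the $a_{(n)}$ are vector fields on $X^m$. They span every
tangent space. For $m=0$ this holds because $X^0$ is symplectic. For $m\ge1$ it
follows by induction, because they project to the corresponding fields on
$X^{m-1}$, while the fields
$a_{(m)}=m!\sum_r\{a,x_r\}\,\partial/\partial(T^mx_r)$ span the vertical
directions. This proves (1).

A nonzero function on $X^m$ vanishes to finite order at each point, so some
iterated derivative of it along the $a_{(n)}$ is nonzero there. A nonzero stable
ideal therefore meets some $\C[X^m]$ in an ideal without zeros, and so contains
$1$.
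\end{proof}

These two propositions suffice for Theorem \ref{Th:center} and for the
description of $\gr\W_\chi$. The next section is needed only for simplicity.

\begin{Rem}\label{Rem:conventions}
In \cite{Ara12a}, $\W_\chi$ is called a vertex algebra for every $\chi$. It is a
quotient vertex algebra of $\W$ exactly when $\chi\circ T=0$. Indeed, a $T$-stable
ideal containing $\m_\chi$ contains both $Tz=T(z-\chi(z))$ and $Tz-\chi(Tz)$. For
the other $\chi$, simplicity has to be understood as simplicity of a module.

For the graded algebra $\W_{\chi_0}$, our $\gr\W_{\chi_0}$ is the associated
graded of Li's filtration. For other $\chi$ one cannot use Li's filtration on
$\W_\chi$ itself: if $\chi(z)=\bar z(c)$ with $c\in\cc$, then
$R_{\W_\chi}=\C[\psi^{-1}(c)]$ rather than $\C[\Sn]$. The proof in \cite{Ara12a}
first passes from $\W_\chi$ to $\W_{\chi_0}$ by the filtration by conformal
weight. The filtration $K$ performs both steps at once.
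\end{Rem}

\section{The cylinder coordinate and trace functions}

In this section a graded vertex algebra is graded by $\frac12\Z_{\ge0}$, with
finite-dimensional weight spaces and grading operator $L_0$. Following
\cite{Zhu96}, put
\[
 Y[a,u]=Y(e^{uL_0}a,\,e^u-1)=\sum_{n\in\Z}a_{[n]}u^{-n-1}.
\]
For homogeneous $a$, the operator $a_{[n]}$ is $a_{(n)}$ plus a locally finite
linear combination of the $a_{(j)}$ with $j>n$. In particular $z_{[-1]}=z_{(-1)}$
for central $z$.

A graded vertex algebra is \emph{quasi-conformal} \cite{FB04} if it carries an
action of the Lie algebra spanned by $L_n=-t^{n+1}\partial_t$ ($n\ge-1$) such that
$L_{-1}=T$, $L_0$ is the grading operator, and
\begin{equation}\label{eq:qc}
 [L_n,Y(a,t)]=\sum_{m=-1}^{n}\binom{n+1}{m+1}t^{n-m}\,Y(L_ma,t).
\end{equation}
Let $v(t)=\sum_{n\ge1}v_nt^{n+1}=\frac12t^2-\frac1{12}t^3+\cdots$ be the series
for which the formal flow $\varphi_s(t)\in\C[s][[t]]$ of $v(t)\partial_t$
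satisfies $\varphi_1(t)=e^t-1$. On a quasi-conformal vertex algebra the operator
$L_v=\sum_{n\ge1}v_nL_n$ lowers weights, so
\[
 \Phi=\exp L_v
\]
is a linear automorphism fixing $\vac$. The next statement is the
change-of-coordinate formula of Zhu and Huang \cite{Zhu96,Hua97,FB04}. We include
a proof because our weights need not be integers.

\begin{Pro}\label{Pro:Phi}
On any quasi-conformal vertex algebra, $\Phi T=(T+L_0)\Phi$ and
$\Phi(a_{(n)}b)=(\Phi a)_{[n]}\Phi b$ for all $a$, $b$, $n$.
\end{Pro}

\begin{proof}
The first identity can be checked on vector fields. On $\C[[t]]$ the operator
$\Phi$ is $g\mapsto g\circ\varphi_1^{-1}$, and it conjugates $\partial_t$ to
$(1+t)\partial_t$.

Put $D(t)=\sum_{m\ge0}v^{(m+1)}(t)L_m/(m+1)!$. By \eqref{eq:qc},
\[
 [L_v,Y(a,t)]=v(t)\,\partial_tY(a,t)+Y(D(t)a,t).
\]
Let $U_s(u)$ solve $\partial_sU_s=D(\varphi_s(u))U_s$ with $U_0=1$. Since $D$ does
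not raise weights and $D(0)=L_v$ lowers them, $U_s(u)a$ is a power series in $u$
whose coefficients are polynomial in $s$. The field
$Y_s=Y(U_s(u)a,\varphi_s(u))$ satisfies $\partial_sY_s=[L_v,Y_s]$. Hence
\[
 \Phi\,Y(a,u)\,\Phi^{-1}=Y(U_1(u)a,\,e^u-1).
\]
Applying this to $\vac$ gives $\Phi e^{uT}=e^{(e^u-1)T}U_1(u)$. On the other hand,
$[L_0,T]=T$ gives
$\Phi e^{uT}=e^{u(T+L_0)}\Phi=e^{(e^u-1)T}e^{uL_0}\Phi$. So
$U_1(u)=e^{uL_0}\Phi$, which is the second identity.
\end{proof}

This applies to $\z$ and to $\W$, as we now check. For $n\ge-1$ and any level $k$,
define $L^\g_n$ on $V^k(\g)$ by $L^\g_n\vac=0$ and
$[L^\g_n,y_{(m)}]=-my_{(m+n)}$ for $y\in\g$. For $k\ne-h^\vee$ these are Sugawara
operators. The BRST complex then has a conformal field commuting with the
differential \cite[\S2]{KRW03}, whose modes for $n\ge-1$ are
\[
 L_n=L_n^\g-\tfrac{n+1}{2}\,h_{(n)}+L_n^{\mathrm{gh}} .
\]
Here $L_n^{\mathrm{gh}}$ acts on the charged and neutral ghosts and kills their
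vacuum. In a PBW basis these operators, the differential and all products have
matrix entries polynomial in $k$. So the required identities persist at
$k=-h^\vee$, and $\W$ is quasi-conformal. The $L_n^\g$ preserve $\z$, and
$h_{(n)}\z=0$ for $n\ge0$. Hence $\z\to\W$ intertwines $L_n^\g$ with $L_n$, and
commutes with $\Phi$.

We need one more standard fact about $\z$, which does not involve $f$. Let $\h$ be
a Cartan subalgebra and $\rho\in\h^*$ the half sum of the positive roots.

\begin{itemize}
\item[(E)] \cite[\S\S4, 5, 9, 11]{Fre05} Let $\pi=\C[\h^*_\infty]$ be the
commutative vertex algebra freely generated by $\h$ in weight one, with the
quasi-conformal structure given by $L_1y=2\rho(y)\vac$ for $y\in\h$. The Miura map
$\mu\colon\z\to\pi$ is a homomorphism of quasi-conformal vertex algebras, and the
class of $\mu(z)$ in $R_\pi=\C[\h^*]$ is $\bar z|_{\h^*}$.
\end{itemize}

\begin{Pro}\label{Pro:rho}
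Put $\chi_\rho(z)=\bar z(\rho)$. Then $\chi_0\circ\Phi=\chi_\rho$ on $\z$, and
$\Phi(\m_{\chi_\rho}\W)=\m_{\chi_0}\W$.
\end{Pro}

\begin{proof}
By Proposition \ref{Pro:Phi}, $\Phi$ is a ring automorphism of $\pi$. Let
$\epsilon\colon\pi\to\C$ be the projection to weight zero. The ring homomorphism
$\epsilon\Phi$ kills $T\pi$, since $\epsilon(T+L_0)=0$. It sends $y\in\h$ to
$\epsilon(y+\frac12L_1y)=\rho(y)$. So it is the projection to $R_\pi$ followed by
evaluation at $\rho$. As $\chi_0=\epsilon\mu$, the first claim follows from (E).
The second follows from the first, because $\Phi(zw)=\Phi(z)\Phi(w)$ for $z\in\z$
and $w\in\W$.
\end{proof}

\begin{Rem}
For the Segal--Sugawara vector $S$, with $\bar S(\lambda)=\frac12|\lambda|^2$, one
has $L_1S=0$ and $L_2S=-\frac12h^\vee\dim\g\cdot\vac$. So
$\chi_0(\Phi S)=h^\vee\dim\g/24$, and Proposition \ref{Pro:rho} for $S$ is the
strange formula $|\rho|^2=h^\vee\dim\g/12$.
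\end{Rem}

A graded quotient $A$ of $\W$ need not be quasi-conformal, so we cannot compare
$A_{[-2]}A$ with $A_{(-2)}A$ by means of $\Phi$. The following proposition takes
the place of such a comparison.

\begin{Pro}\label{Pro:trace}
Let $A\ne0$ be a graded vertex algebra, $R=R_A$, and $R^{\mathrm{ev}}$ the part of
$R$ of integer weight. If $\dim R/\{R^{\mathrm{ev}},R\}<\infty$, then the span
$A_{[-2]}A$ of the vectors $a_{[-2]}b$ is not all of $A$.
\end{Pro}

\begin{proof}
For $a\in A_\Delta$ and $n\in\Delta+\Z$ put $a_n=a_{(n+\Delta-1)}$, which lowers
weights by $n$. Put $o(a)=a_0$ if $\Delta\in\Z$ and $o(a)=0$ otherwise. Extend $o$
linearly and define
\[
 \Theta(a)=\tr_A o(a)q^{L_0}\in\C[[q^{1/2}]].
\]
Let $B\subset\C[[q^{1/2}]]$ be the ring spanned by the expansions in
$q^{1/2}=e^{2\pi i\tau}$ of the holomorphic modular forms for $\Gamma_0(2)$. Let
$B_+$ be the ideal spanned by the forms of positive weight. Nonzero forms of
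different weights are linearly independent, so $1\notin B_+$.

\smallskip
\emph{Step 1: Zhu's identities.} We claim that for $a\in A_\Delta$ and
$b\in A_{\Delta'}$,
\begin{equation}\label{eq:zhu}
 \Theta(a_{[0]}b)=0\ \text{ if }\Delta\in\Z,\qquad\text{and always}\quad
 \Theta(a_{[-2]}b)\in\sum_{m\ge0}B_+\,\Theta(a_{[m]}b).
\end{equation}
We may assume $\Delta+\Delta'\in\Z$, since otherwise all these traces vanish. Let
$r\in\{0,\frac12\}$ be congruent to $\Delta$ modulo $\Z$, let $n$ range over
$r+\Z$, and write $a_{[g]}b=\Res_ug(u)Y[a,u]b$ for a Laurent series $g$. After the
substitution $t=e^u-1$, the Borcherds identity gives
\[
 o(a_{[e^{nu}]}b)=[a_n,b_{-n}],\qquad
 o(a_{[e^{ru}/(e^u-1)]}b)=\sum_{n<0}a_nb_{-n}+\sum_{n\ge0}b_{-n}a_n .
\]
Also $\tr b_{-n}a_nq^{L_0}=q^n\tr a_nb_{-n}q^{L_0}$. For $n=0$ this proves the
first part of \eqref{eq:zhu}. For $n>0$ it gives
\[
 \tr\,(b_{-n}a_n+a_{-n}b_n)\,q^{L_0}
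 =\frac{q^n}{1-q^n}\,\Theta(a_{[e^{nu}-e^{-nu}]}b).
\]
Summing over $n>0$, and extending $\Theta$ linearly over $\C[[q^{1/2}]]$, we get
\[
 \Theta(a_{[\zeta_r]}b)=\tr o(b)o(a)q^{L_0},\qquad
 \zeta_r(u;q)=\frac{e^{ru}}{e^u-1}-\sum_{n>0}\frac{q^n(e^{nu}-e^{-nu})}{1-q^n}.
\]
Replace $a$ by $(T+L_0)a$. Since $Y[(T+L_0)a,u]=\partial_uY[a,u]$ and
$o((T+L_0)a)=0$, this yields
\begin{equation}\label{eq:wp}
 \Theta(a_{[\partial_u\zeta_r]}b)=0 .
\end{equation}
Now $-\partial_u\zeta_0=u^{-2}+\sum_{k\ge1}(2k-1)E_{2k}(q)u^{2k-2}$, where
\[
 E_{2k}(q)=-\frac{\mathsf{b}_{2k}}{(2k)!}
 +\frac{2}{(2k-1)!}\sum_{j\ge1}\frac{j^{2k-1}q^j}{1-q^j}
\]
is the Eisenstein series and $\mathsf{b}_{2k}$ is the Bernoulli number. Since
$\zeta_{1/2}(u;q)=\zeta_0(u/2;q^{1/2})-\zeta_0(u;q)$, the series
$-\partial_u\zeta_{1/2}$ has the same expansion with $E_{2k}(q)$ replaced by
$2^{1-2k}E_{2k}(q^{1/2})-E_{2k}(q)$. For $k\ge2$ all these coefficients lie in
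$B_+$. So does $\frac12E_2(q^{1/2})-E_2(q)$, the Eisenstein series of weight two
for $\Gamma_0(2)$. The remaining coefficient $E_2(q)$ occurs only for $r=0$, where
it multiplies $\Theta(a_{[0]}b)=0$. Thus \eqref{eq:wp} gives the second part of
\eqref{eq:zhu}.

\smallskip
\emph{Step 2: finite generation.} Let $M\subset\C[[q^{1/2}]]$ be the $B$-module
generated by $\Theta(A)$. By hypothesis there is a $\Delta_0$ such that each
$A_\Delta$ with $\Delta>\Delta_0$ is spanned by vectors $a_{(-2)}b$ and
$a'_{(0)}b'$, with $a,b,a',b'$ homogeneous and $a'$ of integer weight. These
differ from $a_{[-2]}b$ and $a'_{[0]}b'$ by terms of weight $<\Delta$, and the
$a_{[m]}b$ with $m\ge0$ also lie in weights $<\Delta$. So \eqref{eq:zhu} gives
$\Theta(A_\Delta)\subset B\cdot\Theta(A_{<\Delta})$. By induction, $M$ is generated
by the finite-dimensional space $\Theta(A_{\le\Delta_0})$.

\smallskip
\emph{Step 3: Nakayama's lemma.} Suppose $A=A_{[-2]}A$. Then $M=B_+M$ by
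\eqref{eq:zhu}, so $(1-\beta)M=0$ for some $\beta\in B_+$. As $1-\beta\ne0$ and
$\C[[q^{1/2}]]$ is a domain, $M=0$. But $M$ contains
$\Theta(\vac)=\sum_\Delta(\dim A_\Delta)q^\Delta\ne0$.
\end{proof}

The hypothesis of Proposition \ref{Pro:trace} will come from the following
general theorem of Poisson geometry.

\begin{itemize}
\item[(F)] \cite[Corollary 1.3]{ES10} If $X$ is an affine Poisson variety with
finitely many symplectic leaves and $\Gamma$ is a finite group of Poisson
automorphisms of $X$, then $\C[X]/\{\C[X]^\Gamma,\C[X]\}$ is finite-dimensional.
\end{itemize}

\section{Proof of Theorems \ref{Th:center} and \ref{Th:simple}}

\begin{proof}[Proof of Theorem \ref{Th:center}]
By Proposition \ref{Pro:free}, $\W$ is free over $\z$ with a basis
$\{\eta_\alpha\}$ containing $\eta_0=\vac$. In particular $\z\to Z(\W)$ is
injective. If it is not surjective, there is a nonzero central element
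$w\in\bigoplus_{\alpha\ne0}\z\eta_\alpha$. Its symbol has the form
$\sigma(w)=\sum_{\alpha\ne0}\xi_\alpha\bar\eta_\alpha$ with
$\xi_\alpha\in\C[\cc_\infty]$, and is killed by all the derivations
\eqref{eq:level0}. For regular $\gamma$, its image
$\sum_{\alpha\ne0}\xi_\alpha(\gamma)\bar\eta_\alpha$ in $Q_\gamma$ is a multiple
of $\bar\eta_0=1$ by Proposition \ref{Pro:fiber}(1). So every $\xi_\alpha$
vanishes at every regular $\gamma$. These points are Zariski dense in
$\cc_\infty$, whence $\sigma(w)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:simple}]
\emph{The associated graded.} By Proposition \ref{Pro:free}, $\m_\chi\W$ is
spanned by the vectors
\[
 \prod_{i,j}\bigl(T^jP_i-\chi(T^jP_i)\bigr)^{n_{ij}}\eta_\alpha,
 \qquad\text{not all }n_{ij}=0 .
\]
For the filtration $K$, the vector $T^jP_i$ has degree $\deg p_i>0$ and $\vac$ has
degree $0$. So the $K$-symbols of these vectors are the corresponding products
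$\prod(T^jp_i)^{n_{ij}}\bar\eta_\alpha$, which form a basis of the ideal of
$\Sn_\infty$. Hence $\gr\W_\chi$ is the quotient $\C[\Sn_\infty]$ of the vertex
Poisson algebra $\C[\Sl_\infty]$.

\smallskip
\emph{Graded ideals.} Let $I\supsetneq\m_{\chi_0}\W$ be a graded ideal of $\W$. We
show that $I=\W$. Since $I$ is stable under all $a_{[n]}$, Propositions
\ref{Pro:Phi} and \ref{Pro:rho} show that $J=\Phi^{-1}(I)$ is a $\W$-submodule
strictly containing $\m_{\chi_\rho}\W$.

Let $\gr J\subset\C[\Sl_\infty]$ be the span of the symbols $\sigma(w)$, $w\in J$,
for Li's filtration. It is an ideal stable under the derivations
\eqref{eq:level0}. It contains $p_i-p_i(\rho)$ and $T^jp_i$ for $j\ge1$, which are
the symbols of $P_i-p_i(\rho)\vac$ and $T^jP_i$. These are the equations of
$Q_\gamma$ for the constant arc $\gamma$ at the class of $\rho$, and this arc is
regular. By \eqref{eq:split}, $J\cap H\ne0$. So $\gr J\cap\bar H\ne0$, and the
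image of $\gr J$ in $Q_\gamma$ is nonzero. Proposition \ref{Pro:fiber}(2) now gives
$\gr J=\C[\Sl_\infty]$. In degree zero this says $J+\W_{(-2)}\W=\W$. Applying
$\Phi$, we obtain
\[
 I+\W_{[-2]}\W=\W .
\]

Thus the graded vertex algebra $A=\W/I$ satisfies $A=A_{[-2]}A$. Its algebra $R_A$
is a graded Poisson quotient of $\C[\Sn]$. There are finitely many nilpotent
orbits, so by (C) the variety $\Sn$ has finitely many symplectic leaves. Applying
(F) to the group generated by the involution $e^{2\pi iL_0}$ gives
$\dim R_A/\{R_A^{\mathrm{ev}},R_A\}<\infty$. By Proposition \ref{Pro:trace},
$A=0$.

\smallskip
\emph{Arbitrary submodules.} Let $\chi$ be any oper. By \eqref{eq:split},
$\W_\chi\ne0$. Let $N\supsetneq\m_\chi\W$ be a submodule of $\W$, and let $N'$ be
the span of the components of highest weight of the nonzero elements of $N$. Then
$N'$ is a graded submodule. It contains every $T^jP_i$, hence $\m_{\chi_0}\W$,
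because $zw=w_{(-1)}z$ for $z\in\z$. By \eqref{eq:split}, $N\cap H\ne0$, and $H$
is graded, so $N'\cap H\ne0$. Thus $N'\supsetneq\m_{\chi_0}\W$.

Since $[T,a_{(n)}]=-na_{(n-1)}$, the sum $I=\sum_{j\ge0}T^jN'$ is a graded ideal.
By the previous step $I=\W$. As $T$ raises weights and $\W_0=\C\vac$, it follows
that $\vac\in N'$. So some nonzero element of $N$ has highest weight zero, that
is, $\vac\in N$. Therefore $N=\W$, and $\W_\chi$ is simple.
\end{proof}

\end{document}
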